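\documentclass[12pt,a4paper,twoside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathrsfs}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{proposition}[lemma]{Proposition}

\newcommand{\vc}[2]{\begin{pmatrix} #1 \\ #2 \end{pmatrix}}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\p}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\bra}{\langle}
\newcommand{\cet}{\rangle}
\newcommand{\hT}{\widehat T}
\newcommand{\hx}{\widehat x}
\newcommand{\hz}{\widehat z}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Vol}{Vol}

\title[Focusing waves: a short proof]{A short proof that modified time
reversal iteration focuses waves in unknown media}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
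We consider the wave equation with unknown coefficients on a compact
Riemannian manifold with boundary. Dahl, Kirpichnikova and Lassas found an
iteration of boundary measurements that makes a wave tend, at a given time,
to a multiple of a delta distribution, and its time derivative to zero. We
give a short proof of their theorem. The operator driving the iteration has
the form $G^*G$, so the iteration computes an orthogonal projection, and
unique continuation identifies this projection. A rescaling then produces
the delta distribution, together with the value of its coefficient.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a compact manifold with boundary, and let $u=u^f$ solve
\begin{equation}\label{wave}
\begin{cases}
u_{tt}+\A u=0\quad\text{in } M\times\R_+,\\
u|_{t=0}=u_t|_{t=0}=0,\\
\p_\nu u|_{\p M\times\R_+}=f,
\end{cases}
\end{equation}
where $\A$ is a selfadjoint elliptic operator of second order. We do not
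know the coefficients of $\A$, but we may apply any source $f$ and record
$u^f$ on the boundary. The focusing problem is to find sources for which
$(u^f(T),u^f_t(T))$ approaches $(c\,\delta_{\hx},0)$, where the point $\hx$
is prescribed in travel time coordinates.

Classical time reversal \cite{Fink} refocuses a wave on a source or
scatterer that is already present in the medium. Bingham, Kurylev, Lassas
and Siltanen \cite{BKLS} combined it with the boundary control method
\cite{Be,KKL} and focused $u(T)$ at a point where there need be no
scatterer. Dahl, Kirpichnikova and Lassas \cite{DKL} modified the iteration
so that $u_t(T)$ tends to zero as well. In this paper we reprove their main
result, Theorem~7 of the arXiv version of \cite{DKL}, for the same
iteration and under the same hypotheses.

The original proof studies a regularized functional. Its minimizer is found
by convexity and two Fr\'echet derivatives. Two controllability theorems
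supply a competitor, and comparison with an auxiliary functional gives
convergence. Two geometric lemmas and a volume limit quoted from
\cite{BKLS} finish the argument. Kirpichnikova, Korpela, Lassas and Oksanen
\cite{KKLO} later obtained focusing in the energy norm by a different
iteration. Their proof follows a similar plan, with two successive
minimizations.

The proof below has three steps. First, we factor the operator of the
iteration as $G^*G$. By the spectral theorem the waves then converge to a
projection onto $\overline{\ran G}$, so nothing has to be minimized and no
competitor is needed. Second, we find $\overline{\ran G}$ directly from
Tataru's unique continuation theorem. Only waves of finite energy occur
here, so the ordinary trace theorem replaces the trace estimates for rough
waves used in \cite{DKL}. Third, one change of variables shows both that the
limiting waves concentrate at $\hx$ and that their mass converges.

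Several ingredients are borrowed. The convergence of Tikhonov
regularization to a projection is classical. It was applied to the control
of $u(T)$ alone by Oksanen \cite{O2} and by de Hoop, Kepley and Oksanen
\cite[Section~3.2]{HKO}. Our observation is that it handles the coupled
scheme for $(u(T),u_t(T))$ in one stroke; the components of $G$ come from
the three misfit terms of the functional in \cite{DKL}. The duality argument
with odd reflection in time is standard \cite[Theorem~3.10]{KKL}. The
Neumann series, the idea of smoothing in time, and the compactness argument
beyond the critical distance are all in \cite{DKL}. The preprint version of
\cite{BKLS} gives two-sided bounds for the volume mentioned above; we prove
that the limit exists and compute it.

Besides textbook facts, we quote Tataru's theorem and the Blagovestchenskii
identity, as the earlier proofs do. Both are stated in
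Section~\ref{defs}. Section~\ref{results} contains the iteration and the two
theorems, and Section~\ref{proofs} contains the proofs.

\section{Definitions}\label{defs}

Throughout, $(M,g)$ is a smooth, compact, connected Riemannian manifold of
dimension $m\ge1$ with non-empty boundary. This includes the closure of a
smooth bounded domain in $\R^m$. Functions are real valued. Given
$\mu,q\in C^\infty(M)$ with $\mu>0$, we put
\[
\A v=-\mu^{-1}\operatorname{div}_g(\mu\nabla v)+qv,\qquad
\p_\nu v=\mu\,g(\nu,\nabla v),
\]
where $\nu$ is the interior unit normal. We integrate over $M$ with
$dV=\mu\,dV_g$ and over $\p M$ with the Riemannian surface measure. The
Riemannian distance is $d$, the characteristic function of a set $N$ is
$\chi_N$, and
\[
M(\Gamma,s)=\{x\in M: d(x,\Gamma)\le s\},\qquad \Gamma\subset\p M.
\]
Waves have finite speed: a source in $L^2(\Gamma\times(T-s,T))$, with
$\Gamma$ open, produces a wave $u^f(T)$ supported in $M(\Gamma,s)$. If
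$f\in C_0^\infty(\p M\times\R_+)$, then $u^f$ is smooth. See \cite{KKL} for
these facts.

\subsection{Unique continuation for the wave equation}

A \emph{free wave} is a weak solution
$e\in C(\R;H^1(M))\cap C^1(\R;L^2(M))$ of $e_{tt}+\A e=0$, $\p_\nu e=0$. It
is determined by its Cauchy data at any one time, and its boundary trace
lies in $C(\R;L^2(\p M))$.

\begin{proposition}[Tataru \cite{Ta1}; see {\cite[Theorem~3.16]{KKL}}]
\label{uc}
Let $\Gamma\subset\p M$ be open and non-empty, $t_0\in\R$ and $s>0$. If a
free wave $e$ vanishes on $\Gamma\times(t_0-s,t_0+s)$, then
$e(t_0)=e_t(t_0)=0$ almost everywhere in $M(\Gamma,s)$.
\end{proposition}

This is often stated for the open set $\{d(\cdot,\Gamma)<s\}$. The
difference is a null set, as noted in \cite{O1}. Indeed,
$|\nabla d(\cdot,\Gamma)|=1$ almost everywhere, while the gradient of a
Lipschitz function vanishes almost everywhere on each level set.

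\subsection{Operators for boundary sources}

Fix $T>0$, and let
\[
V=L^2(\p M\times(0,2T)),\qquad Y=H^1((0,2T);L^2(\p M)).
\]
The inner product of $Y$ is
$\bra a,b\cet_Y=\bra a,b\cet_V+\bra\dot a,\dot b\cet_V$, where the dot is
the time derivative on $(0,2T)$. We write $Wf=u^f(T)$.

Let $\Sigma(t)=\A^{-1/2}\sin(t\A^{1/2})$, formed with the Neumann
realization of $\A$. This family is strongly continuous from $L^2(M)$ to
$H^1(M)$ and from $H^1(M)^*$ to $L^2(M)$. With the trace map
$\tr\colon H^1(M)\to L^2(\p M)$, Duhamel's formula for \eqref{wave} reads
\[
u^f(t)=-\int_0^t\Sigma(t-s)\tr^*f(s)\,ds .
\]
Hence $W\colon V\to L^2(M)$ is bounded, and
\begin{equation}\label{dual}
\bra Wf,v\cet=\int_0^T\bra f(t),\tr e_v(t)\cet\,dt,\qquad
e_v(t)=\Sigma(t-T)v .
\end{equation}
Here $v\in L^2(M)$, and $e_v$ is the free wave with Cauchy data $(0,v)$ at
time $T$. It is odd about $t=T$. Differentiating Duhamel's formula, we also
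see that $u^a\in C^1([0,2T];L^2(M))$ for $a\in Y$, and that
\begin{equation}\label{velocity}
a\mapsto u^a_t(T)=W\dot a-\Sigma(T)\tr^*a(0)
\end{equation}
is bounded from $Y$ to $L^2(M)$.

The measurements are described by the Neumann-to-Dirichlet map
$\Lambda f=u^f|_{\p M\times(0,2T)}$, which is bounded on $V$ \cite{Ta2}. Put
\[
Rf(t)=f(2T-t),\qquad
Jf(t)=\tfrac12\chi_{(0,T)}(t)\int_t^{2T-t}f(s)\,ds,
\]
and $K=R\Lambda RJ-J\Lambda$. The \emph{Blagovestchenskii identity}
\cite{BKLS} is
\begin{equation}\label{blago}
\bra Kf,h\cet_V=\bra Wf,Wh\cet,\qquad f,h\in V.
\end{equation}

The iteration also involves $\p_tK\p_t\colon Y\to Y^*$. A source in $Y$ may
be non-zero at $t=0$. For the rule $u^{\p_ta}=u^a_t$ used in \cite{DKL} to
hold, $\p_t$ must act on the source continued by zero to $t<0$. With this
continuation, let $D_\delta a=(a-a(\cdot-\delta))/\delta\in V$, and set
\begin{equation}\label{blago2}
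\bra-\p_tK\p_ta,b\cet=\lim_{\delta\to0^+}\bra KD_\delta a,D_\delta b\cet_V
=\bra u^a_t(T),u^b_t(T)\cet,\qquad a,b\in Y.
\end{equation}
The last equality follows from \eqref{blago}, since
$WD_\delta a=(u^a(T)-u^a(T-\delta))/\delta$.

Finally, $Q\colon Y^*\to Y$ is the Riesz isomorphism, defined by
$\bra Q\phi,a\cet_Y=\bra\phi,a\cet$. On $V$ it is the inverse of $1-\p_t^2$
with Neumann conditions at $0$ and $2T$, that is, the time filter with
kernel $\cosh(\min(t,s))\cosh(2T-\max(t,s))/\sinh(2T)$.

\section{Iterations and main results}\label{results}

The definitions and theorems of this section are those of \cite{DKL}. Only
formula \eqref{constant} is an addition.

\subsection{Cutoff of a wave}

Let $X$ be the Hilbert space $V\times Y$.

\begin{definition}\label{cutdef}
Let $T>2\diam(M)$. Given finitely many non-empty open sets
$\Gamma_k\subset\p M$ and numbers $s_k\in(0,T)$, put
\[
B=\bigcup_k\Gamma_k\times(T-s_k,T),\qquad N=\bigcup_kM(\Gamma_k,s_k).
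\]
Let $P$ be multiplication by $\chi_B$, and define $L\colon X\to X$ by
\[
L=\begin{pmatrix}1&0\\0&Q\end{pmatrix}
\begin{pmatrix}2PKP&-PK\\-KP&K-\p_tK\p_t\end{pmatrix}.
\]
For $\alpha\in(0,1)$, $\omega>2(1+\|L\|)$ and $f\in L^2(\p M\times\R_+)$,
let $S=1-(\alpha+L)/\omega$, and define
$\xi_n=(h_n(\alpha),a_n(\alpha))\in X$ by
\[
\xi_0=\omega^{-1}(PKf,0),\qquad \xi_n=\xi_0+S\xi_{n-1},\quad n\ge1 .
\]
\end{definition}

\begin{theorem}[Cutoff of a wave]\label{cutoff}
The limit $a(\alpha)=\lim_{n\to\infty}a_n(\alpha)$ exists in $Y$, and
\[
\lim_{\alpha\to0^+}\vc{u^{a(\alpha)}(T)}{u^{a(\alpha)}_t(T)}
=\vc{\chi_Nu^f(T)}{0}\quad\text{in }L^2(M)\times L^2(M).
\]
\end{theorem}

The proof, in Section~\ref{proofcut}, rests on the bounded operator
\begin{equation}\label{G}
G\colon X\to L^2(M)^3,\qquad G(h,a)=\big(WPh,\ Wa-WPh,\ u^a_t(T)\big).
\end{equation}
We shall see that the iteration projects $(Wf,0,0)$ onto
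$\overline{\ran G}$, and that this projection simply multiplies the first
component by $\chi_N$.

\subsection{Focusing of a wave}

For $z\in\p M$, let $\gamma_z$ be the unit speed geodesic with initial
velocity $\nu(z)$, and let
\[
\tau(z)=\sup\{s>0: d(\gamma_z(s),\p M)=s\}
\]
be the critical distance.

\begin{definition}\label{focusdef}
Let $T>2\diam(M)$, $\hz\in\p M$, $0<\hT<T$ and $\hx=\gamma_{\hz}(\hT)$. Let
$\Gamma_j\subset\p M$ be open sets with
$\overline\Gamma_{j+1}\subset\Gamma_j$ and $\bigcap_j\Gamma_j=\{\hz\}$, and
let $f\in C_0^\infty(\p M\times\R_+)$. For small $\e>0$, denote by
$a_n(\alpha,\e)$ and $a_n(\alpha,j,\e)$ the iterates of
Definition~\ref{cutdef} for the sets
\[
B(\e)=\p M\times(T-\hT+\e,T),\qquad
B(j,\e)=B(\e)\cup\big(\Gamma_j\times(T-\hT-\e,T)\big),
\]
respectively. Put
\[
b_n(\alpha,j,\e)=\e^{-\frac{m+1}2}\big(a_n(\alpha,j,\e)-a_n(\alpha,\e)\big),
\qquad
\Omega(\e)=M(\hz,\hT+\e)\setminus M(\p M,\hT-\e).
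\]
\end{definition}

A function $v$ is regarded as the distribution
$\phi\mapsto\int_Mv\phi\,dV$, and $\bra\delta_{\hx},\phi\cet=\phi(\hx)$.

\begin{theorem}[Focusing wave]\label{focus}
The limit $b(\alpha,j,\e)=\lim_{n\to\infty}b_n(\alpha,j,\e)$ exists in $Y$.
If $\hT<\tau(\hz)$, then the limit
$C(\hx)=\lim_{\e\to0^+}\e^{-(m+1)/2}\int_{\Omega(\e)}dV$ exists and is
positive, and
\begin{equation}\label{main}
\lim_{\e\to0^+}\lim_{j\to\infty}\lim_{\alpha\to0^+}
\vc{u^{b(\alpha,j,\e)}(T)}{u^{b(\alpha,j,\e)}_t(T)}
=C(\hx)\,u^f(\hx,T)\vc{\delta_{\hx}}{0}.
\end{equation}
The limits in $\alpha$ and $j$ are taken in $L^2(M)$, and the limit in $\e$
in $\mathscr D'(M)$. If $\hT>\tau(\hz)$, the left side of \eqref{main} is
zero.
\end{theorem}

To give the value of $C(\hx)$, recall boundary normal coordinates
\cite[Section~2.1]{KKL}. Let $y\in\R^{m-1}$ be coordinates on $\p M$ centred
at $\hz$. If $\hT<\tau(\hz)$ and $\delta>0$ is small, then
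$(y,r)\mapsto\gamma_y(r)$ defines coordinates on
$U=\{|y|\le\delta,\ 0\le r\le\hT+\delta\}$, in which
\[
r=d(\cdot,\p M),\qquad g=dr^2+\tilde g(y,r)\,dy\cdot dy .
\]
Put $g_0(s)=\tilde g(0,s)$ and $H(r)=\int_0^rg_0(s)^{-1}ds$. Then
\begin{equation}\label{constant}
C(\hx)=\frac{2^{m+1}\beta_{m-1}}{m+1}\,\mu(\hx)
\big(\det g_0(\hT)\,\det H(\hT)\big)^{1/2},
\end{equation}
where $\beta_{m-1}$ is the volume of the unit ball in $\R^{m-1}$. When
$m=1$, the variable $y$ is absent, and $\beta_0$ and the determinants equal
one.

\section{Proofs}\label{proofs}

\subsection{Proof of Theorem \ref{cutoff}}\label{proofcut}

We regard $L^2(N)$ as the closed subspace of functions in $L^2(M)$ that
vanish outside $N$.

\begin{lemma}\label{range}
$\overline{\ran G}=L^2(N)\times L^2(M)\times L^2(M)$.
\end{lemma}

\begin{proof}
By finite speed, $\ran G$ lies in the right side. Let $(v,v_1,v_2)$ belong
to the right side and be orthogonal to $\ran G$. We show that it is zero.
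Write $e_i=e_{v_i}$.

Test against $G(0,a)$ with $a\in C_0^\infty(\p M\times(0,T))$. By
\eqref{dual} and \eqref{velocity},
\[
\int_0^T\big(\bra a,\tr e_1\cet+\bra\dot a,\tr e_2\cet\big)\,dt=0 .
\]
Thus $\p_t\tr e_2=\tr e_1$ on $(0,T)$, and so the free wave
\[
w(t)=e_2(t+\delta)-e_2(t)-\int_0^\delta e_1(t+s)\,ds
\]
vanishes on $\p M\times(0,T-\delta)$. For $0<\delta<T-2\diam(M)$,
Proposition~\ref{uc} shows that its Cauchy data at time $(T-\delta)/2$
vanish in all of $M$. Hence $w=0$. Dividing by $\delta$ and letting
$\delta\to0$, we get $\p_te_2=e_1$ in $M\times\R$. At $t=T$ this says that
$v_2=0$. Therefore $e_2=0$, $e_1=0$ and $v_1=0$.

Now test against $G(h,0)$. By \eqref{dual}, $e_v$ vanishes on $B$. Being odd
about $t=T$, it vanishes on each $\Gamma_k\times(T-s_k,T+s_k)$.
Proposition~\ref{uc} gives $v=\p_te_v(T)=0$ in $N$, so $v=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cutoff}]
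By \eqref{blago} and \eqref{blago2},
\begin{align*}
\bra G(h,a),G(h',a')\cet
&=\bra KPh,Ph'\cet+\bra K(a-Ph),a'-Ph'\cet-\bra\p_tK\p_ta,a'\cet\\
&=\bra L(h,a),(h',a')\cet_X .
\end{align*}
Thus $L=G^*G$. Likewise $(PKf,0)=G^*F$, where $F=(Wf,0,0)$. In particular
$0\le S\le1-\alpha/\omega$, so $\xi_n=\sum_{k=0}^nS^k\xi_0$ converges in $X$
to
\[
\xi(\alpha)=(h(\alpha),a(\alpha))=(\alpha+G^*G)^{-1}G^*F .
\]
Consequently $G\xi(\alpha)=GG^*(\alpha+GG^*)^{-1}F$. As $\alpha\to0^+$, the
functions $\lambda/(\alpha+\lambda)$ tend boundedly on $[0,\infty)$ to
$\chi_{(0,\infty)}$. By the spectral theorem, $G\xi(\alpha)$ tends to the
orthogonal projection of $F$ onto $(\ker GG^*)^\perp=\overline{\ran G}$.
Lemma~\ref{range} now gives
\[
G\xi(\alpha)\to(\chi_NWf,0,0).
\]
By \eqref{G}, the first two components of $G\xi(\alpha)$ add up to
$u^{a(\alpha)}(T)$, and the third is $u^{a(\alpha)}_t(T)$.
\end{proof}

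The argument does not depend on how the jump at $t=0$ is treated. If $\p_ta$
is read as $\dot a$ throughout, it proves the same statements with
$u^{\dot a}(T)$ as the second component. It also applies when $Y$ is
replaced by its subspace $\{a(0)=0\}$, with the corresponding Riesz map $Q$.
On that subspace the two readings agree.

\subsection{Proof of Theorem \ref{focus}}

\begin{lemma}\label{cap}
If $\hT>\tau(\hz)$, then $\Omega(\e)$ is empty for small $\e$. If
$\hT<\tau(\hz)$, then, with $C(\hx)$ given by \eqref{constant},
\[
\lim_{\e\to0^+}\e^{-\frac{m+1}2}\int_{\Omega(\e)}\psi\,dV
=C(\hx)\psi(\hx)\qquad\text{for all }\psi\in C(M).
\]
\end{lemma}

\begin{proof}
Write $\rho=d(\cdot,\hz)$ and $r=d(\cdot,\p M)$. Then $r\le\rho$ and
$\Omega(\e)=\{\rho\le\hT+\e,\ r>\hT-\e\}$. If $\Omega(\e)\ne\emptyset$ for
arbitrarily small $\e$, compactness gives a point where $\rho=r=\hT$. A
shortest path from $\hz$ to this point is also a shortest path from $\p M$,
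so it is $\gamma_{\hz}|_{[0,\hT]}$. Hence $\hT\le\tau(\hz)$, which proves
the first claim.

Let $\hT<\tau(\hz)$, and put $\Phi(y)=\frac12H(\hT)^{-1}y\cdot y$. We
compare $\rho-r$ with $\Phi$. Any Lipschitz path $y(s)$ with $y(0)=0$
satisfies
\begin{equation}\label{cs}
\int_0^\ell g_0(s)\dot y\cdot\dot y\,ds\ge H(\ell)^{-1}y(\ell)\cdot y(\ell),
\end{equation}
with equality when $y(s)=H(s)p$ for a constant vector $p$. To see this,
integrate $g_0\dot y\cdot\dot y\ge2p\cdot\dot y-g_0^{-1}p\cdot p$ with
$p=H(\ell)^{-1}y(\ell)$.

Let $x\in\Omega(\e)$, and follow a unit speed shortest path from $\hz$ to
$x$. Its length is $\ell=\rho(x)=\hT+O(\e)$. Along it, $1-\dot r$ is
non-negative and has integral $\rho(x)-r(x)<2\e$, so $0\le s-r(s)<2\e$. As
long as the path stays in $U$,
\[
\tfrac12\,\tilde g\,\dot y\cdot\dot y=\tfrac12(1-\dot r^2)\le1-\dot r .
\]
Thus $\int|\dot y|^2ds=O(\e)$ and $y(s)=O(\sqrt\e)$. For small $\e$ the path
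therefore never leaves $U$, and $\tilde g=g_0(s)+O(\sqrt\e)$ along it.
Integrating the last display and using \eqref{cs}, we obtain
\begin{equation}\label{lower}
y=O(\sqrt\e),\qquad \rho-r\ge\Phi(y)-O(\e^{3/2})
\qquad\text{uniformly on }\Omega(\e).
\end{equation}
Conversely, a point $(y,r)$ with $y=O(\sqrt\e)$ and $r=\hT+O(\e)$ is joined
to $\hz$ by the path $s\mapsto(H(s)H(r)^{-1}y,s)$, $0\le s\le r$. Estimating
its length by $\sqrt{1+t}\le1+t/2$ and the equality case of \eqref{cs}, we
get
\begin{equation}\label{upper}
\rho-r\le\Phi(y)+O(\e^{3/2}).
\end{equation}

Now substitute $y=\sqrt\e\,\eta$ and $r=\hT+\e\sigma$, so that
\[
dV=\e^{\frac{m+1}2}\mu\,(\det\tilde g)^{1/2}\,d\eta\,d\sigma .
\]
By \eqref{lower}, the rescaled sets $\Omega(\e)$ lie in a fixed bounded set.
By \eqref{lower} and \eqref{upper}, their characteristic functions converge
to that of
\[
E=\{(\eta,\sigma): \sigma>-1,\ \sigma+\Phi(\eta)<1\}
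\]
at every point outside the null set $\p E$. By dominated convergence, the
required limit is $\psi(\hx)\mu(\hx)(\det g_0(\hT))^{1/2}|E|$. Finally,
\[
\frac{|E|}{(\det H(\hT))^{1/2}}
=\beta_{m-1}\int_{-1}^1(2-2\sigma)^{\frac{m-1}2}d\sigma
=\frac{2^{m+1}\beta_{m-1}}{m+1}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{focus}]
Apply Theorem~\ref{cutoff} to $B(j,\e)$ and to $B(\e)$, and subtract. This
shows that $b_n(\alpha,j,\e)$ converges in $Y$, and that the limit in
$\alpha$ in \eqref{main} is
\[
\e^{-\frac{m+1}2}\big(\chi_{\Omega_j}u^f(T),0\big),\qquad
\Omega_j=M(\Gamma_j,\hT+\e)\setminus M(\p M,\hT-\e).
\]
The compact sets $\overline\Gamma_j$ decrease to $\{\hz\}$, so
$d(x,\Gamma_j)$ increases to $d(x,\hz)$, and $\Omega_j$ decreases to
$\Omega(\e)$. By dominated convergence, the limit in $j$ exists in $L^2(M)$
and equals $\e^{-(m+1)/2}(\chi_{\Omega(\e)}u^f(T),0)$.

If $\hT>\tau(\hz)$, this is zero for small $\e$ by Lemma~\ref{cap}. If
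$\hT<\tau(\hz)$, the lemma with $\psi=1$ shows that the limit defining
$C(\hx)$ exists and equals \eqref{constant}. With $\psi=u^f(T)\phi$, where
$\phi$ is a test function, it gives \eqref{main}.
\end{proof}

\end{document}
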